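\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\disc}{disc}
\newcommand{\pos}{\mathcal{C}}
\newcommand{\Gk}{{\Gamma_k}}
\newcommand{\Xbar}{{\bar{X}}}
\newcommand{\Xsep}{X^s}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\conj}[2]{{{}^{#1}#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Finiteness for K3 surfaces by counting orbits]{Finiteness for K3 surfaces over arbitrary fields by counting orbits}
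\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bright, Logan and van Luijk showed that, for a K3 surface over any field of characteristic other than $2$, the automorphisms and the Galois-invariant part of the Weyl group account for the isometry group of the Picard lattice up to finite groups. We give a shorter proof, by letting the Weyl group act on divisors and by counting orbits of classes of fixed square.
\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field of characteristic other than $2$, the Picard lattice of a K3 surface determines its automorphism group up to finite groups; a general reference is the book of Huybrechts~\cite{huybrechts}. Arithmetic applications call for a statement over the ground field, and one was found by Bright, Logan and van Luijk~\cite{blvl}. The purpose of this article is to simplify its proof.

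We first fix notation. Let $X$ be a projective K3 surface over a field $k$. The lattice $\Pic X$ has signature $(1,\rho-1)$, and we write $\Orth(\Pic X)$ for its isometry group. Inside $(\Pic X)_\R$ lie the open \emph{ample cone} $\Amp(X)$, its closure $\Nef(X)$, and the \emph{positive cone} $\pos_X$, which is the component of $\{x \mid x^2>0\}$ containing $\Amp(X)$. The convex hull of the integral points of $\Nef(X)$ is denoted $\Nef^e(X)$. A class $\delta\in\Pic X$ with $\delta^2=-2$ gives a reflection $r_\delta(x)=x+(x\cdot\delta)\delta$ with \emph{mirror} $\delta^\perp$, and these reflections generate the \emph{Weyl group} $W(\Pic X)$. A \emph{fundamental domain} for a group acting linearly on a cone is a relatively closed subcone whose translates cover the cone, and whose translates by distinct linear maps in the image of the group have disjoint interiors.

As in~\cite{blvl}, the starting point is the theory over an algebraically closed field. In the following theorem, the first two parts are the basic facts on hyperbolic reflection groups, applied to the chamber $\Amp(X)$, whose walls correspond to the $(-2)$-curves. The third part is due to Sterk~\cite{sterk} in characteristic zero, building on the Torelli theorem, and to Lieblich and Maulik~\cite{lm} in odd characteristic.

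\begin{theorem}\label{thm:old}
Suppose that $k$ is algebraically closed and $\operatorname{char} k\ne 2$.
\begin{enumerate}
\item\label{old:chambers} \cite[Section~8.2]{huybrechts} The mirrors are locally finite in $\pos_X$. The components of their complement, called chambers, are permuted simply transitively by $W(\Pic X)$, and $\Amp(X)$ is one of them.
\item\label{old:coxeter} \cite[Chapter~5, \S1]{vs} The group $W(\Pic X)$ has a presentation whose generators are the reflections $r_C$ in the $(-2)$-curves $C$, and whose relations are $r_C^2=1$ and
\[
r_Cr_{C'}=r_{C'}r_C \ \text{ if } C\cdot C'=0, \qquad
r_Cr_{C'}r_C=r_{C'}r_Cr_{C'} \ \text{ if } C\cdot C'=1.
\]
\item\label{old:aut} \cite[Section~15.2]{huybrechts}, \cite[Theorem~6.1]{lm} The group $\Aut X$ is finitely generated, and it maps with finite kernel onto a subgroup of finite index in $\Orth(\Pic X)/W(\Pic X)$.
\end{enumerate}
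\end{theorem}

For general $k$, let $\Xsep$ be the base change of $X$ to a separable closure $k^s$. The group $\Gk=\Gal(k^s/k)$ acts on $W(\Pic\Xsep)$ by conjugation, and following~\cite{blvl} we put
\[
R_X=W(\Pic\Xsep)^\Gk.
\]
The group $\Aut X$ acts on $R_X$, again by conjugation. Part~(\ref{new:main}) below is the main result of~\cite{blvl}, and the other parts are the finiteness statements that accompany it there.

\begin{theorem}[{\cite[Propositions 3.6(3), 3.7, 3.10; Corollaries 3.15, 3.16]{blvl}}]\label{thm:new}
Let $k$ be any field with $\operatorname{char} k\neq 2$, and $X$ a K3 surface over $k$.
\begin{enumerate}
\item\label{new:weyl} The group $R_X$ preserves $\Pic X$. It acts faithfully on $\pos_X$, with fundamental domain $\Nef(X)\cap\pos_X$.
\item\label{new:main} The homomorphism $\Aut X\ltimes R_X\to\Orth(\Pic X)$ has finite kernel, and its image has finite index.
\item\label{new:cone} There is a rational polyhedral fundamental domain for $\Aut X$ on $\Nef^e(X)$.
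\item\label{new:orbits} Each of the following sets consists of finitely many $\Aut X$-orbits: the $k$-rational $(-2)$-curves; the primitive classes of irreducible curves of arithmetic genus $1$; the classes of irreducible curves of a given arithmetic genus $g\ge2$.
\end{enumerate}
\end{theorem}

There are two difficulties in part~(\ref{new:main}). The first is to define the homomorphism, since $\Pic X$ can be smaller than $(\Pic\Xsep)^\Gk$. In~\cite{blvl} this is done by finding generators of $R_X$, using a theorem of H\'ee and Lusztig on fixed subgroups of Coxeter groups and a classification of the Galois orbits of $(-2)$-curves that generate finite groups. The second is that an isometry of $\Pic X$ need not extend to $\Pic\Xsep$. In~\cite{blvl} this is handled by a study of extensions of isometries and of centralizers, followed by a chain of comparisons between orthogonal groups.

Explicit reflections and extension of isometries also underlie the earlier work of Oguiso and Sakurai~\cite[Section~1]{os} on complex K3 surfaces with a finite group action. Takamatsu~\cite{takamatsu} carried the method of~\cite{blvl} over to irreducible symplectic varieties, and Gachet~\cite{gachet} used Coxeter groups and Jordan algebras to prove a descent theorem for a wider class of cones.

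Our proof needs no generators of $R_X$ and extends no isometries. For the first difficulty, we observe that the Weyl group acts on divisors, and not only on their classes; a Galois-invariant element then takes divisors on $X$ to divisors on $X$. For the second, we use that a subgroup of $\Orth(\Pic X)$ has finite index as soon as it has finitely many orbits on the classes of square $h^2$, for a single ample class $h$. Finiteness of orbits passes from $k^s$ to $k$ by the pigeonhole principle. The explicit description of $R_X$ in~\cite[Proposition~3.6]{blvl}, which is valuable for computations, is neither used nor reproved.

Section~\ref{sec:orbits} contains the counting argument. In Section~\ref{sec:ft} we prove parts~(\ref{new:weyl}) and~(\ref{new:main}), and then deduce parts~(\ref{new:cone}) and~(\ref{new:orbits}) by Sterk's method. Section~\ref{sec:eg} illustrates the count in an example.

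\section{Lemmas on orbits}\label{sec:orbits}

Let $G$ be a group acting on a group $\Theta$ by automorphisms $\theta\mapsto\conj{\sigma}{\theta}$. We call actions of $G$ and $\Theta$ on a set \emph{compatible} if $\sigma(\theta x)=(\conj{\sigma}{\theta})(\sigma x)$ for all $\sigma$, $\theta$ and $x$. For a lattice $\Lambda$ and an integer $d$, put $\Lambda_d=\{x\in\Lambda\mid x^2=d\}$. This section is devoted to the following statement, which we will apply with $\Lambda=\Pic\Xsep$ and $M=\Pic X$.

\begin{proposition}\label{prop:lattice}
Let a finite group $G$ and a group $\Theta$ act compatibly by isometries on a lattice $\Lambda$ of signature $(1,n)$. Assume that $\Theta\to\Orth(\Lambda)$ has finite kernel and image of finite index. Let $M\subset\Lambda^G$ be a $\Theta^G$-stable sublattice containing a vector $h$ with $h^2>0$. Then:
\begin{enumerate}
\item\label{lat:orbits} for every $d>0$, the group $\Theta^G$ has finitely many orbits on $M_d$;
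\item\label{lat:index} the map $\Theta^G\to\Orth(M)$ has finite kernel and image of finite index.
\end{enumerate}
\end{proposition}

The proof combines two standard facts, whose short proofs we include.

\begin{lemma}\label{lem:hermite}
If $\Lambda$ has signature $(1,n)$ and $d>0$, then $\Orth(\Lambda)$ acts on $\Lambda_d$ with finite stabilizers and finitely many orbits.
\end{lemma}

\begin{proof}
For $x\in\Lambda_d$ the lattice $x^\perp$ is negative definite, and the stabilizer of $x$ embeds in the finite group $\Orth(x^\perp)$. The sublattice $\Z x\oplus x^\perp$ is the kernel of $v\mapsto v\cdot x \bmod d$, so it has index at most $d$, and therefore $|\disc x^\perp|\le d\,|\disc\Lambda|$. Up to isometry there are only finitely many lattices of given rank and discriminant~\cite[Chapter~9, Theorem~1.1]{cassels}. As $\Lambda$ lies between $\Z x\oplus x^\perp$ and its dual, the pairs $(\Lambda,x)$ fall into finitely many isomorphism classes. These classes are the orbits.
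\end{proof}

\begin{lemma}\label{lem:pigeon}
Let a finite group $G$ and a group $\Theta$ act compatibly on a set $S$. If $\Theta$ acts with finite stabilizers and finitely many orbits, then $\Theta^G$ has finitely many orbits on $S^G$.
\end{lemma}

\begin{proof}
It is enough to show, for $x_0\in S^G$, that $\Theta x_0\cap S^G$ consists of finitely many $\Theta^G$-orbits. For each $x$ in this set choose $\theta\in\Theta$ with $x=\theta x_0$. Applying $\sigma\in G$ gives $x=(\conj{\sigma}{\theta})x_0$, so $\sigma\mapsto\theta^{-1}\,\conj{\sigma}{\theta}$ is a function from $G$ to the stabilizer of $x_0$. There are finitely many such functions. If $x=\theta x_0$ and $x'=\eta x_0$ give the same one, then $\eta\theta^{-1}$ is fixed by $G$, and it takes $x$ to $x'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
By Lemma~\ref{lem:hermite} and the assumption on $\Theta$, the action of $\Theta$ on $\Lambda_d$ has finite stabilizers and finitely many orbits. By Lemma~\ref{lem:pigeon}, the group $\Theta^G$ has finitely many orbits on $(\Lambda_d)^G$, and hence on its stable subset $M_d$. This is~(\ref{lat:orbits}).

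The kernel of $\Theta^G\to\Orth(M)$ fixes $h$, so it is finite. Let $A$ be the image, and let $K$ be the stabilizer of $h$ in $\Orth(M)$, which is finite by Lemma~\ref{lem:hermite}. By~(\ref{lat:orbits}), the set $\Orth(M)h$ is a finite union of orbits $Af_1h,\dots,Af_mh$ with $f_i\in\Orth(M)$. Then $\Orth(M)=\bigcup_i Af_iK$ is a finite union of cosets of $A$.
\end{proof}

\begin{remark}
The functions in Lemma~\ref{lem:pigeon} are cocycles, and the lemma is the usual description of rational orbits by the cohomology of a stabilizer~\cite[I.5.4]{serre}. Finiteness of such cohomology sets is applied to the kernel of a homomorphism in~\cite[Lemma~3.12]{blvl}, and to twists of polarized surfaces in~\cite[Section~3.1]{takamatsu}. Applying it to the set $\Lambda_d$ is what removes the need to compare $\Orth(M)$ with $\Orth(\Lambda)$.
\end{remark}

\section{Finiteness results over the ground field}\label{sec:ft}

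From now on $X$ is a K3 surface over a field $k$ with $\operatorname{char} k\ne2$. Let $\Xbar$ be its base change to an algebraic closure $\bar k\supset k^s$. We begin by disposing of inseparable extensions, with the argument of~\cite[Lemma~3.1, Corollary~3.2]{blvl}.

\begin{lemma}\label{lem:sep}
Base change identifies the Picard groups, the automorphism groups and the sets of $(-2)$-curves of $\Xsep$ and $\Xbar$. Hence Theorem~\ref{thm:old} holds for $\Xsep$.
\end{lemma}

\begin{proof}
The Picard and automorphism schemes of $\Xsep$ are group schemes locally of finite type. Their tangent spaces at the identity are $\mathrm{H}^1(\Xsep,\mathcal{O})$ and $\mathrm{H}^0(\Xsep,T_{\Xsep})$, and both vanish (for the second, see~\cite[Theorem~9.5.1]{huybrechts}). So both schemes are \'etale, and have the same points over $k^s$ as over $\bar k$. A $(-2)$-curve on $\Xbar$ is the zero locus of a section of a line bundle with $h^0=1$. The bundle descends to $\Xsep$, so by flat base change the curve does too.
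\end{proof}

Write $W=W(\Pic\Xsep)$. By Galois descent we have $\Aut X=(\Aut\Xsep)^\Gk$ and $\Div X=(\Div\Xsep)^\Gk$, where $\Div$ denotes the group of divisors. By Hilbert's Theorem~90, the group $\Pic X$ embeds in $\Pic\Xsep$; its image consists of the classes of Galois-invariant divisors. A class in $(\Pic X)_\R$ is ample, or nef, exactly when it is so on $\Xsep$.

\begin{proposition}\label{prop:div}
The action of $W$ on $\Pic\Xsep$ lifts to an action on $\Div\Xsep$ that is compatible with the action of $\Gk$. In particular, $R_X$ preserves $\Pic X$.
\end{proposition}

\begin{proof}
For a $(-2)$-curve $C$ on $\Xsep$, define an involution of $\Div\Xsep$ by
\[
s_C(D)=D+(D\cdot C)\,C.
\]
Let $C'$ be another $(-2)$-curve, and put $a=D\cdot C$ and $b=D\cdot C'$. Then
\begin{align*}
s_Cs_{C'}(D)&=D+aC+bC' &&\text{if } C\cdot C'=0,\\
s_Cs_{C'}s_C(D)&=D+(a+b)(C+C') &&\text{if } C\cdot C'=1.
\end{align*}
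Both right-hand sides are symmetric in $C$ and $C'$. So the $s_C$ satisfy the relations of Theorem~\ref{thm:old}(\ref{old:coxeter}), and $r_C\mapsto s_C$ defines the required lift. For $\sigma\in\Gk$ we have $\conj{\sigma}{r_C}=r_{\sigma C}$ and $\sigma s_C\sigma^{-1}=s_{\sigma C}$, which gives the compatibility. It follows that $W^\Gk$ preserves $(\Div\Xsep)^\Gk$, and therefore its image $\Pic X$.
\end{proof}

On divisors supported on $(-2)$-curves, this action is the familiar one of a Kac--Moody Weyl group on its root lattice~\cite[Chapter~3]{kac}.

The next proposition completes the proof of Theorem~\ref{thm:new}(\ref{new:weyl}); it is not needed for part~(\ref{new:main}). The idea of deducing Galois invariance from simple transitivity is taken from~\cite[Proposition~3.7]{blvl}.

\begin{proposition}\label{prop:domain}
The group $R_X$ acts faithfully on $\pos_X$, with fundamental domain $\Nef(X)\cap\pos_X$.
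\end{proposition}

\begin{proof}
The interior of $\Nef(X)$ is $\Amp(X)$, which lies in the chamber $\Amp(\Xsep)$. So its translates by distinct elements of $R_X$ are disjoint, and the action is faithful.

Let $x\in\pos_X$, and let $h\in\Pic X$ be ample. The segment $\{x+th\mid 0\le t\le1\}$ meets finitely many mirrors of $W$, and it meets each of them only once because $h$ lies on none. Hence there is a single $w\in W$ such that $w(x+th)$ is ample for all small $t>0$. For $\sigma\in\Gk$, the class $(\conj{\sigma}{w})(x+th)=\sigma(w(x+th))$ is ample too, so $\conj{\sigma}{w}=w$ by simple transitivity. Thus $w\in R_X$, and letting $t\to0$ shows that $wx$ is nef.
\end{proof}

We come to the main result.

\begin{proof}[Proof of Theorem~\ref{thm:new}(\ref{new:main})]
Put $\Lambda=\Pic\Xsep$ and $\Theta=\Aut\Xsep\ltimes W$, with automorphisms acting on $\Lambda$ by push-forward. By Theorem~\ref{thm:old}(\ref{old:aut}), the map $\Theta\to\Orth(\Lambda)$ has finite kernel and image of finite index. The group $\Gk$ acts on $\Theta$ factor by factor, compatibly with the actions on $\Lambda$, and
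\[
\Theta^\Gk=\Aut X\ltimes R_X.
\]
Since $\Lambda$ and $\Aut\Xsep$ are finitely generated, all their elements are defined over one finite Galois extension $L/k$. So $\Gk$ acts on $\Lambda$ and $\Theta$ through the finite group $G=\Gal(L/k)$. The sublattice $M=\Pic X$ of $\Lambda^G$ contains an ample class, and it is $\Theta^G$-stable by Proposition~\ref{prop:div}. Now apply Proposition~\ref{prop:lattice}.
\end{proof}

The last two parts of Theorem~\ref{thm:new} follow along the lines of~\cite{sterk}, as they do in~\cite{blvl}. In place of a description of the walls of $\Nef(X)$, we use a standard property of reflection groups over $k^s$.

\begin{lemma}\label{lem:min}
Let $x,y\in(\Pic\Xsep)_\R$, with $x$ nef and $y$ ample, and let $w\in W$. Then $wx\cdot y\ge x\cdot y$, with equality only if $wx=x$. In particular, if $wx$ is also nef, then $wx=x$.
\end{lemma}

\begin{proof}
First let $x$ and $y$ be ample and integral, and choose $u\in W$ to minimize the positive integer $ux\cdot y$. If $u\ne1$, then some mirror $\delta^\perp$ separates $ux$ from $y$, and
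\[
r_\delta ux\cdot y=ux\cdot y+(ux\cdot\delta)(y\cdot\delta)<ux\cdot y.
\]
So $u=1$, which gives $(wx-x)\cdot y\ge0$. By bilinearity and continuity this holds for all nef $x$ and $y$. If equality holds for an ample $y$, then the linear form defined by $wx-x$ has a local minimum at $y$, so it is zero. For the last assertion, apply the inequality also to $wx$ and $w^{-1}$.
\end{proof}

\begin{corollary}\label{cor:cone}
There is a rational polyhedral fundamental domain $\Pi$ for $\Aut X$ on $\Nef^e(X)$.
\end{corollary}

\begin{proof}
Let $A$ be the image of $\Aut X\ltimes R_X$ in $\Orth(\Pic X)$. It acts properly discontinuously on $\pos_X$, so the fixed subspaces of its non-trivial elements are locally finite there. We can therefore choose an ample $y\in\Pic X$ with trivial stabilizer in $A$. Let $\pos^+$ be the convex hull of $\overline{\pos_X}\cap\Pic X$.

We use the following result of reduction theory; see~\cite[p.~511]{sterk}, which relies on~\cite[Chapter~II]{amrt}, or~\cite[Application~4.14]{looijenga}. For any subgroup $A$ of finite index in $\Orth(\Pic X)$ preserving $\pos_X$, and any integral $y\in\pos_X$ with trivial stabilizer, the cone
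\[
\Pi=\{x\in\pos^+\mid ax\cdot y\ge x\cdot y \text{ for all } a\in A\}
\]
is rational polyhedral and is a fundamental domain for $A$ on $\pos^+$. By Theorem~\ref{thm:new}(\ref{new:main}) this applies to our $A$.

Let $x\in\Pi\cap\pos_X$. By Proposition~\ref{prop:domain} there is $w\in R_X$ with $wx$ nef, and $wx\cdot y\ge x\cdot y$ by the definition of $\Pi$. Lemma~\ref{lem:min}, applied to $wx$ and $w^{-1}$, shows that $x=wx$ is nef. The convex set $\Pi$ meets $\pos_X$, so $\Pi\cap\pos_X$ is dense in it, and $\Pi\subset\Nef(X)$. Being rational, $\Pi$ lies in $\Nef^e(X)$.

Conversely, any $x\in\Nef^e(X)$ can be written as $\phi wz$ with $\phi\in\Aut X$, $w\in R_X$ and $z\in\Pi$. Both $z$ and $wz=\phi^{-1}x$ are nef, so they are equal by Lemma~\ref{lem:min}, and $x\in\phi\Pi$. The condition on interiors is inherited from $A$.
\end{proof}

An integral curve of arithmetic genus $g\ge1$ on $X$ has square $2g-2\ge0$, so it is nef. Theorem~\ref{thm:new}(\ref{new:orbits}) is therefore contained in the following corollary.

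\begin{corollary}\label{cor:orbits}
The group $\Aut X$ has finitely many orbits on each of the following sets:
\begin{enumerate}
\item\label{o:neg} the integral curves on $X$ of negative square;
\item\label{o:zero} the primitive nef classes in $\Pic X$ of square $0$;
\item\label{o:pos} the nef classes in $\Pic X$ of a given square $d>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For~(\ref{o:neg}), let $C$ be such a curve and let $h\in\Pic X$ be ample. The class $(-C^2)h+(h\cdot C)C$ is orthogonal to $C$ and positive on every other integral curve. It is thus nef, and after moving $C$ and $h$ by an automorphism we may assume that it lies in $\Pi$. Then $\Pi\cap C^\perp$ is a face of $\Pi$, and $C$ is the only integral curve orthogonal to this face. There are only finitely many faces.

A class as in~(\ref{o:zero}) spans an extremal ray of $\overline{\pos_X}$. Once moved into $\Pi$, it is the primitive generator of one of the finitely many extremal rays of $\Pi$.

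The classes in~(\ref{o:pos}) lie in finitely many orbits of $\Aut X\ltimes R_X$, by Proposition~\ref{prop:lattice}(\ref{lat:orbits}). If two of them satisfy $x'=w\phi x$ with $w\in R_X$ and $\phi\in\Aut X$, then $x'=\phi x$ by Lemma~\ref{lem:min}.
\end{proof}

\begin{remark}
The characteristic enters only through Theorem~\ref{thm:old}(\ref{old:aut}), which also holds for surfaces of finite height in characteristic $2$; see the end of~\cite[Section~6]{lm}. So the proof covers those surfaces as well. The same is true of the original proof, as noted in~\cite[Theorem~3.1.4]{takamatsu}.
\end{remark}

\section{An example}\label{sec:eg}

In the proof of Proposition~\ref{prop:lattice}, the set $\Orth(M)h$ can meet several orbits of $\Orth(\Lambda)$, which is why we count all vectors of square $h^2$. This can be seen on the surfaces that Nijgh and van Luijk~\cite{nvl} used to show that the image of $R_X$ in $\Orth(\Pic X)$ need not be normal. They are smooth quartics over $\Q$ for which $\Pic\Xsep$ has a basis consisting of the hyperplane class $h$ and two conjugate skew lines $L_0,L_1$.

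Here $\Pic X$ is spanned by $h$ and $D=h-L_0-L_1$, with $h^2=4$, $h\cdot D=2$ and $D^2=-4$. So the reflection $f(x)=x+\frac12(x\cdot D)D$ belongs to $\Orth(\Pic X)$. The class $f(h)=2h-L_0-L_1$ has intersection numbers $6,4,4$ with $h,L_0,L_1$, so it has even intersection with every class on $\Xsep$, whereas $h\cdot L_0=1$. Hence no isometry of $\Pic\Xsep$ takes $h$ to $f(h)$. In particular $f$ does not extend to $\Pic\Xsep$, as was shown in~\cite{nvl}. In the proof above such an isometry needs no special treatment: $f(h)$ simply lies in another of the finitely many orbits of classes of square $4$.

\begin{thebibliography}{99}

\bibitem{amrt}
A.~Ash, D.~Mumford, M.~Rapoport and Y.-S.~Tai.
\emph{Smooth compactifications of locally symmetric varieties}.
Second edition, Cambridge University Press, 2010.

\bibitem{blvl}
M.~Bright, A.~Logan and R.~van Luijk.
Finiteness results for K3 surfaces over arbitrary fields.
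\emph{Eur. J. Math.} 6:336--366, 2020. arXiv:1810.04905.

\bibitem{cassels}
J.~W.~S. Cassels.
\emph{Rational quadratic forms}.
Academic Press, 1978.

\bibitem{gachet}
C.~Gachet.
Well-clipped cones under finite quotients and applications to the cone conjecture.
arXiv:2504.01753.

\bibitem{huybrechts}
D.~Huybrechts.
\emph{Lectures on K3 surfaces}.
Cambridge University Press, 2016.

\bibitem{kac}
V.~G. Kac.
\emph{Infinite dimensional Lie algebras}.
Third edition, Cambridge University Press, 1990.

\bibitem{lm}
M.~Lieblich and D.~Maulik.
A note on the cone conjecture for K3 surfaces in positive characteristic.
\emph{Math. Res. Lett.} 25:1879--1891, 2018. arXiv:1102.3377.

\bibitem{looijenga}
E.~Looijenga.
Discrete automorphism groups of convex cones of finite type.
\emph{Compos. Math.} 150:1939--1962, 2014.

\bibitem{nvl}
W.~Nijgh and R.~van Luijk.
On the Galois-invariant part of the Weyl group of the Picard lattice of a K3 surface.
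arXiv:2304.14686.

\bibitem{os}
K.~Oguiso and J.~Sakurai.
Calabi--Yau threefolds of quotient type.
\emph{Asian J. Math.} 5:43--77, 2001. arXiv:math/9909175.

\bibitem{serre}
J.-P. Serre.
\emph{Galois cohomology}.
Springer, 1997.

\bibitem{sterk}
H.~Sterk.
Finiteness results for algebraic K3 surfaces.
\emph{Math. Z.} 189:507--513, 1985.

\bibitem{takamatsu}
T.~Takamatsu.
On the finiteness of twists of irreducible symplectic varieties.
arXiv:2106.11651.

\bibitem{vs}
E.~B. Vinberg and O.~V. Shvartsman.
Discrete groups of motions of spaces of constant curvature.
In \emph{Geometry II}, Encyclopaedia Math. Sci. 29, pages 139--248. Springer, 1993.

\end{thebibliography}

\end{document}
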